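\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Quasirandom Graphs and a Pantograph Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapira and Tyomkyn answered a question of Horn by proving that the family of all cliques does not force quasirandomness. Their counterexample is built from the zeros of the deformed exponential function. We give an explicit counterexample: join two integers $i<j$ in $\{1,\dots,n\}$ whenever $i\leq pj$. This graph has an independent set of size at least $(1-p)n$, and a short induction shows that it has asymptotically as many cliques of each fixed size as the random graph $G(n,p)$.
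\end{abstract}

\section{The pantograph recurrence and what it counts.}

The number of subsets of $\{1,\dots,n\}$ obeys the familiar rule
$$a(n)=a(n-1)+a(n-1),\quad a(0)=1,$$
in which the two terms count the subsets that omit $n$ and those that contain it. Now fix $0<p<1$, and admit only those subsets in which every element is at most $p$ times the next larger one. A subset containing $n$ must take its other elements from $\{1,\dots,\lfloor pn\rfloor\}$, so the rule becomes
\begin{equation}\label{eq:rec}
a(n)=a(n-1)+a(\lfloor pn\rfloor),\quad a(0)=1.
\end{equation}

This recurrence is classical. When $p=1/r$ for an integer $r\geq 2$, its solution is the number of partitions of $rn$ into powers of $r$, whose growth was studied by Mahler~\cite{Ma} and de Bruijn~\cite{dB}. Replacing the difference $a(n)-a(n-1)$ by a derivative gives the \emph{pantograph equation} $y'(x)=y(px)$, $y(0)=1$, which is solved by the \emph{deformed exponential function}
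$$f_p(x)=\sum_{k=0}^\infty p^{\binom{k}{2}}\frac{x^k}{k!}.$$

Shapira and Tyomkyn~\cite{ST} discovered that the zeros of $f_p$ can be used to settle a problem about quasirandom graphs. In this note we settle the same problem by viewing the sets counted by~\eqref{eq:rec} as the cliques of a graph. The proof uses no property of $f_p$.

\section{Quasirandom graphs and the family of cliques.}

A \emph{labeled copy} of a graph $H$ in a graph $G$ is an injection $V(H)\to V(G)$ that sends edges to edges. By a \emph{large graph} we mean a sequence of graphs whose number of vertices $n$ tends to infinity. Constants implicit in the $O(\cdot)$-notation do not depend on $n$.

The benchmark for counting copies is the random graph $G(n,p)$, in which each pair of vertices is an edge independently with probability $p$. It typically has $(1+o(1))p^{|E(H)|}n^{|V(H)|}$ labeled copies of any fixed graph $H$, and we call this the \emph{$p$-random count} of $H$. Chung, Graham, and Wilson showed that these counts are tied to the distribution of the edges.

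\begin{theorem}[\cite{CGW}]\label{thm:CGW}
For $0<p<1$ and a large $n$-vertex graph $G$, the following are equivalent.
\begin{enumerate}
\item[(P1)] $G$ has the $p$-random counts of the edge $K_2$ and of the $4$-cycle $C_4$.
\item[(P2)] $G$ has the $p$-random count of every fixed graph.
\item[(P3)] For each fixed $c>0$, every set $S$ of at least $cn$ vertices spans $(1+o(1))p|S|^2$ labeled edges.
\end{enumerate}
\end{theorem}

A large graph with these properties is \emph{$p$-quasirandom}. It is natural to ask what else could take the place of $\{K_2,C_4\}$ in (P1).

\begin{definition}
A family of graphs $\F$ is \emph{forcing for $p$} if every large graph that has the $p$-random count of each member of $\F$ is $p$-quasirandom. It is \emph{forcing} if this holds for all $0<p<1$.
\end{definition}

Many forcing families are known. For example, Skokan and Thoma~\cite{SkTh} showed that $C_4$ may be replaced by any complete bipartite graph containing a cycle, and Spasi\'c~\cite{Sp} found forcing triples that contain no forcing pair. Horn asked (see~\cite{ST}) whether the family $\K=\{K_2,K_3,\dots\}$ of all cliques, or some finite part of it, is forcing.

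Shapira and Tyomkyn~\cite{ST} proved that the answer is no. For finitely many cliques and $p\leq 1/4$, they obtain a complete multipartite counterexample from the roots of a truncation of $f_p$, which are real by a criterion of Kurtz~\cite{K}. For the general case they use the theorem that all zeros of $f_p$ are real~\cite{Is, MFB}, together with Hadamard's factorization theorem, to write $f_p(z)=\prod_{i\geq 1}(1+c_iz)$ with $c_i>0$. They then form a complete multipartite graph on $[0,1]$ with parts of lengths $c_1,c_2,\dots$, and pass to finite graphs by random sampling and a diagonal argument. We know of no other proof in the literature.

As in~\cite{ST}, we rule out quasirandomness by means of a large independent set. The new ingredient is the choice of graph.

\begin{definition}
For $0<p<1$, let $G_p(n)$ be the graph on $\{1,\dots,n\}$ in which two vertices $i<j$ are adjacent if and only if $i\leq pj$.
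\end{definition}

\begin{example}
In $G_{1/2}(n)$ the vertex $m$ has $\lfloor m/2\rfloor$ smaller neighbors. Hence there are $\lfloor n^2/4\rfloor$ edges, which agrees with the $1/2$-random count. Yet no edge lies among the vertices larger than $n/2$.
\end{example}

The same happens for every $p$ and for cliques of every size.

\begin{theorem}\label{thm:explicit}
Let $0<p<1$. The graph $G_p(n)$ has an independent set of size at least $(1-p)n$, and for every fixed $k\geq 1$ it has $p^{\binom{k}{2}}n^k+O(n^{k-1})$ labeled copies of $K_k$.
\end{theorem}

This contains the finite case of~\cite{ST}, which asks for an independent set of size $n/2$ when $p\leq 1/4$. It also gives their main theorem at once.

\begin{theorem}[Shapira and Tyomkyn~\cite{ST}]\label{thm:allp}
There is no $0<p<1$ for which $\K$ is forcing.
\end{theorem}

\section{Proofs of the main results.}

\subsection{The discrete case.}

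The idea is that the smaller neighbors of a vertex span a graph of the same kind, scaled down by the factor $p$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}.]
If $pn<i<j\leq n$, then $i>pj$. So the $n-\lfloor pn\rfloor\geq(1-p)n$ vertices larger than $pn$ form an independent set.

Let $N_k(n)$ be the number of $k$-element cliques in $G_p(n)$, with $N_k(0)=0$. Each such clique gives $k!$ labeled copies of $K_k$, so we must show that
\begin{equation}\label{eq:count}
N_k(n)=p^{\binom{k}{2}}\frac{n^k}{k!}+O(n^{k-1}).
\end{equation}
We use induction on $k$, starting from $N_1(n)=n$. The smaller neighbors of a vertex $m$ are $1,\dots,\lfloor pm\rfloor$, and they induce the graph $G_p(\lfloor pm\rfloor)$. Sorting the $(k+1)$-element cliques by their largest vertex $m$, and then applying~\eqref{eq:count} together with $\lfloor pm\rfloor^k=p^km^k+O(m^{k-1})$, we get
$$
N_{k+1}(n)=\sum_{m=1}^n N_k(\lfloor pm\rfloor)
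=\sum_{m=1}^n\left(p^{\binom{k}{2}+k}\,\frac{m^k}{k!}+O(m^{k-1})\right).
$$
Since $\binom{k}{2}+k=\binom{k+1}{2}$ and $\sum_{m=1}^n m^k=\frac{n^{k+1}}{k+1}+O(n^k)$, this is~\eqref{eq:count} for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}.]
Fix $0<p<1$. By Theorem~\ref{thm:explicit}, the sequence $G_p(1),G_p(2),\dots$ has the $p$-random count of every clique. Its independent sets violate (P3) with $c=1-p$, so it is not $p$-quasirandom.
\end{proof}

\subsection{The continuous case.}

The proof is now complete. We add a continuous version, in which the error terms disappear and the exponent $\binom{k}{2}$ comes from a determinant. It supplies an explicit graph on $[0,1]$ with the two properties required in the key lemma of~\cite{ST}.

\begin{prop}\label{prop:cont}
For $0<p<1$, let $U_p$ be the graph on $[0,1]$ in which $x<y$ are adjacent if and only if $x\leq py$. Then the interval $(p,1]$ is an independent set, and $k$ independent uniform points of $[0,1]$ form a clique with probability exactly $p^{\binom{k}{2}}$.
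\end{prop}

\begin{proof}
If $p<x<y\leq 1$, then $x>py$, which proves the first claim. Points $x_1>\dots>x_k$ of $[0,1]$ form a clique if and only if $x_{i+1}\leq px_i$ for all $i<k$. After the substitution $x_i=p^{i-1}y_i$, these conditions read
$$1\geq y_1\geq\dots\geq y_k\geq 0.$$
This simplex has volume $1/k!$, and the substitution has determinant $p^{0+1+\dots+(k-1)}=p^{\binom{k}{2}}$. Ties have probability zero, so summing over the $k!$ orders of the points gives the result.
\end{proof}

\begin{remark}
The last computation is a known fact in different coordinates. The map $x\mapsto-\log x$ turns uniform points into standard exponential ones, and adjacency in $U_p$ into being at distance at least $\log(1/p)$. The gaps between $k$ independent standard exponential points are independent exponential variables with rates $k-1,\dots,1$; see R\'enyi~\cite{Re}. All of them are therefore at least $\log(1/p)$ with probability $p^{k-1}\cdots p^{1}$. Geometric graphs on exponential points were studied by Gupta, Iyer, and Manjunath~\cite{GIM}. We claim no novelty for this fact or for the recurrence~\eqref{eq:rec}, only for their use in Horn's problem.
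\end{remark}

\begin{remark}
Scaling the proof of Proposition~\ref{prop:cont} shows that the cliques $x_1>\dots>x_k$ inside $[0,t]$ occupy volume $p^{\binom{k}{2}}t^k/k!$. Thus $f_p(t)$ is the total volume of the cliques in $[0,t]$, with the empty clique contributing $1$. The pantograph equation $f_p'(t)=f_p(pt)$ then expresses the fact that a clique with largest vertex $t$ consists of $t$ and a clique in $[0,pt]$.
\end{remark}

\end{document}
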